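# A Short Proof of the Approximation Guarantees for the Uniform $k$-Route Cut Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

An instance of the uniform $k$-route cut problem consists of an undirected graph, $r$ source-sink pairs and an integer $k$. One must delete as few edges as possible, so that no pair remains joined by $k$ edge-disjoint paths. Chuzhoy, Makarychev, Vijayaraghavan and Zhou gave an $O(k\log^{1.5} r)$-approximation and a $\left(1+\delta, O(\frac1\delta\log^{1.5} r)\right)$-bi-criteria approximation for this problem, using Gomory–Hu trees and the Arora–Rao–Vazirani algorithm for sparsest cut. We derive both results from one elementary argument, which assumes only Menger's theorem and the polynomial-time solvability of linear programs. The argument also improves the factor $\log^{1.5} r$ to $\log r\log\log r$ in both guarantees.

## 1 Introduction

The minimum multicut problem asks for the cheapest set of edges whose deletion disconnects $r$ given pairs of vertices. Its $O(\log r)$-approximation by region growing [LR99, GVY96] has a short proof, which is now textbook material. Our aim is a proof of comparable length for the multi-route version of the problem, which is motivated by fault-tolerant flows [Kis96].

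We are given an undirected graph $G=(V,E)$, source-sink pairs $(s_1,t_1),\ldots,(s_r,t_r)$, and an integer $k\ge1$. A set $E'\subseteq E$ is a *$k$-route cut* if no pair is joined by $k$ edge-disjoint paths in $G\setminus E'$. The *uniform* EC-kRC problem asks for a $k$-route cut with the fewest edges, and we denote this minimum by $\mathsf{OPT}$. An *$(\alpha,\beta)$-bi-criteria approximation* returns a $K$-route cut with at most $\beta\cdot\mathsf{OPT}$ edges, for some $K\le\alpha k$.

Polylogarithmic approximations were first obtained for $k=2$ [CK08, BC10] and $k=3$ [KS11]. Chuzhoy, Makarychev, Vijayaraghavan and Zhou [CMVZ12] were the first to handle arbitrary $k$. They extract a laminar family of minimum cuts from a Gomory–Hu tree of the graph left by an optimal solution, and deduce that $G$ has a sparse cut. They then find such a cut with the semidefinite programming algorithm of Arora, Rao and Vazirani [ARV04], and recurse. The exponent $1.5$ in their bounds rests on the structure theorem of [ARV04].

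The work closest to ours is that of Guruganesh, Sanità and Swamy [GSS15], who round a linear program by extending Seymour's recursive region growing [Sey95, ENRS00] to a separate metric for every pair. If $\gamma(k-1)$ paths may survive, their approximation factor is $O\big(\frac{\gamma}{(\sqrt\gamma-1)^2}\log r\log\log r\big)$. This improves on [CMVZ12] for every fixed $\gamma>1$. However, the resulting bounds are quadratic in $k$ and in $1/\delta$, so they do not imply those of [CMVZ12]. Table 1 compares the guarantees.

| | [CMVZ12] | [GSS15] | This paper |
|---|---|---|---|
| threshold $k$ | $O(k\log^{1.5}r)$ | $O(k^2\log r\log\log r)$ | $O(k\log r\log\log r)$ |
| threshold $(1+\delta)k$, $0<\delta<1$ | $O(\frac1\delta\log^{1.5}r)$ | $O(\frac1{\delta^2}\log r\log\log r)$ | $O(\frac1\delta\log r\log\log r)$ |

Table 1: Approximation factors for uniform EC-kRC. Inside $O(\cdot)$, every logarithm is taken to be at least $1$.

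**Other Related Work** The paper [CMVZ12] contains separate theorems on weighted graphs, vertex connectivity and hardness of approximation, which we do not revisit. Seymour's method has recently been applied to directed low-diameter decompositions [BFHL25] and to flow-expander decompositions [Ana26]. Both applications lose a doubly logarithmic factor, as ours does.

### Our results and techniques

We give a new proof of the main algorithmic theorem of [CMVZ12].

**Theorem 1.1 ([CMVZ12, Theorem 1.1])** *Uniform EC-kRC can be approximated in polynomial time within a factor of $O(k\log^{1.5}r)$. For every constant $\delta\in(0,1)$, it also admits a polynomial-time $\left(1+\delta,O(\frac1\delta\log^{1.5}r)\right)$-bi-criteria approximation.*

Both parts are special cases of the following stronger statement.

**Theorem 1.2** *There is a deterministic polynomial-time algorithm that, given an instance of uniform EC-kRC and an integer $K\ge k$, returns a $K$-route cut of size*
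$$O\left(\frac{K}{K-k+1}\log r\log\log r\right)\cdot\mathsf{OPT}.$$

The linear program gives each edge $e$ a value $x_e$, and gives each pair a potential that rises from $0$ at the source to $1$ at the sink. The potential may change across $e$ by more than $x_e$, but the total excess is at most $k-1$. While some pair still has $K$ edge-disjoint paths, we sort the vertices of its current part by potential, and delete the edges leaving a suitable prefix.

The difficulty is that the objective function does not pay for the excess. We overcome it by one double count (Lemma 3.2). Each prefix cut shares the potential gap across it equally among its edges. Every such cut has at least $K$ edges, so the excess accounts for at most $(k-1)/K$ of the total gap of $1$. The values $x_e$ must account for the rest, and a harmonic sum then shows that one of the prefix cuts is cheap.

Several ingredients come from earlier work. The linear program is that of Barman and Chawla [BC10], written with potentials. Deleting an entire cut and recursing on both sides follows [CMVZ12]. Comparing a cut with $m\log(M/m)$, where $m$ is the weight of its lighter side and $M$ is the total weight, is Seymour's idea [Sey95]. Our formulation of it resembles the lopsided sparsity of [BFHL25], and its use for $k$-route cuts is due to [GSS15].

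The new step is Lemma 3.2. It replaces the random radius, the two-sided ball volumes and the applications of Markov's inequality in [GSS15], and it gives the linear dependence on $k$ and $1/\delta$. In contrast to [CMVZ12], we need no Gomory–Hu tree, no laminar family and no sparsest cut algorithm.

**Organization** Section 2 introduces the linear program and bounds the cost of recursive splitting. Section 3 presents the algorithm and proves both theorems.

## 2 Preliminaries

The graph may have parallel edges. We discard loops, and assume that $s_i\ne t_i$ for all $i$. The vertices $s_i,t_i$ are called *terminals*. For disjoint $A,B\subseteq V$, we write $E(A,B)$ for the set of edges between $A$ and $B$.

A pair is *$K$-connected* in a subgraph $H$ if $H$ contains $K$ edge-disjoint paths joining it. By Menger's theorem, a pair of vertices of $H$ is $K$-connected exactly when every cut of $H$ separating it has at least $K$ edges.

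We fix an integer $K\ge k$ and set
$$\theta=1-\frac{k-1}{K}=\frac{K-k+1}{K}.$$
We assume that some pair is $K$-connected in $G$, since otherwise the empty set is a $K$-route cut.

**The Linear Program.** We use the following relaxation, which has polynomial size.
$$
\begin{aligned}
\text{minimize}\quad &\textstyle\sum_{e\in E}x_e\\
\text{subject to}\quad &f_i(s_i)=0,\quad f_i(t_i)=1 &&\text{for all } i,\\
&|f_i(u)-f_i(v)|\le x_e+y_{i,e} &&\text{for all } i \text{ and } e=(u,v)\in E,\\
&\textstyle\sum_{e\in E}y_{i,e}\le k-1 &&\text{for all } i,\\
&x_e,\,y_{i,e}\ge0,\quad 0\le f_i(v)\le1 &&\text{for all } i,e,v.
\end{aligned}
$$
Fix an optimal solution $(x,y,f)$, and let $L$ be its value.

**Lemma 2.1** $1\le L\le\mathsf{OPT}$.

**Proof:** Let $E^*$ be an optimal $k$-route cut. For each $i$, there is a vertex set $A_i$ that contains $t_i$ but not $s_i$, and is left by at most $k-1$ edges of $E\setminus E^*$. Take the indicator of $E^*$ for $x$, the indicator of $A_i$ for $f_i$, and the indicator of these at most $k-1$ edges for $y_i$. This is a feasible solution of value $\mathsf{OPT}$.

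For the lower bound, take $K$ edge-disjoint paths joining some pair $(s_i,t_i)$. The values $x_e+y_{i,e}$ sum to at least $1$ along each path, so $L\ge K-(k-1)\ge1$. $\square$

**Vertex Weights and Sparsity.** Let $x(v)$ be the sum of $x_e$ over the edges incident to $v$. Set $\mu(v)=\frac rL\,x(v)+1$ if $v$ is a terminal, and $\mu(v)=\frac rL\,x(v)$ otherwise. These weights never change during the algorithm. Writing $\mu(S)=\sum_{v\in S}\mu(v)$, we have
$$
\mu(V)\le 4r,\qquad x(v)\le\frac Lr\,\mu(v)\ \text{ for all } v,\qquad \mu(t)\ge1\ \text{ for all terminals } t. \tag{1}
$$

A *split* of a set $U\subseteq V$ is a partition $(S,U\setminus S)$ with a terminal on each side. Its *sparsity* is
$$
\Phi_U(S)=\frac{|E(S,U\setminus S)|}{m\left(1+\ln\frac{\mu(U)}{m}\right)},\qquad\text{where } m=\min\{\mu(S),\mu(U\setminus S)\}.
$$

**Algorithmic Framework.** Our algorithm starts from the partition $\{V\}$ and repeatedly replaces a part by the two sides of a split. The next lemma bounds the cost of any such process.

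**Lemma 2.2** *If every split has sparsity at most $\beta$, then at most $12\beta r\ln(4r)$ edges join different parts of the final partition.*

**Proof:** Consider a split of a part $U$, with lighter side $S$. Since $\ln\frac{\mu(U)}{\mu(S)}\ge\ln 2>\frac12$, the split cuts at most $3\beta\,\mu(S)\ln\frac{\mu(U)}{\mu(S)}$ edges. We pay for them by charging $3\beta\,\mu(v)\ln\frac{\mu(U)}{\mu(S)}$ to each $v\in S$.

Let $V=U_0\supset U_1\supset\cdots\supset U_\ell$ be the successive parts containing a vertex $v$. Its total charge is at most
$$
3\beta\,\mu(v)\sum_{j=1}^{\ell}\ln\frac{\mu(U_{j-1})}{\mu(U_j)}=3\beta\,\mu(v)\ln\frac{\mu(V)}{\mu(U_\ell)}\le3\beta\,\mu(v)\ln(4r),
$$
because $U_\ell$ contains a terminal. Summing over $v$ and using $\mu(V)\le4r$ proves the lemma. $\square$

## 3 Uniform EC-kRC

In this section we prove Theorem 1.2 and deduce Theorem 1.1. The algorithm appears in Figure 1. It solves the linear program only once.

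---

**Input:** A graph $G$, pairs $(s_1,t_1),\ldots,(s_r,t_r)$, and integers $K\ge k$.

**Output:** A $K$-route cut $E'$.

1. Solve the linear program, compute the weights $\mu$, and set $\mathcal P=\{V\}$.
2. While some pair $(s_i,t_i)$ is $K$-connected in $G[U]$ for some $U\in\mathcal P$:
   - (a) List $U$ as $v_1,\ldots,v_h$ in nondecreasing order of $f_i$, with $v_1=s_i$ and $v_h=t_i$.
   - (b) Among the prefixes $S_j=\{v_1,\ldots,v_j\}$ with $1\le j<h$, choose one that minimizes $\Phi_U(S_j)$.
   - (c) Replace $U$ in $\mathcal P$ by $S_j$ and $U\setminus S_j$.
3. Return the set $E'$ of edges joining different parts of $\mathcal P$.

---

Figure 1: The algorithm for uniform EC-kRC.

The order in step 2(a) exists because $f_i(s_i)=0\le f_i(v)\le1=f_i(t_i)$ for all $v$. Every prefix in step 2(b) separates $s_i$ from $t_i$, so it defines a split. The following theorem shows that one of these splits is sparse. Let $\Lambda=1+\ln(1+\ln(4r))$, so that $\Lambda=O(\log\log r)$.

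**Theorem 3.1** *In every iteration, $\displaystyle\min_{1\le j<h}\Phi_U(S_j)\le\frac{2\Lambda L}{\theta r}$.*

**Proof:** Let $C_j=E(S_j,U\setminus S_j)$. Since the pair $(s_i,t_i)$ is $K$-connected in $G[U]$, we have $|C_j|\ge K$ for all $j$. An edge $e=(v_a,v_b)$ with $a<b$ belongs to $C_j$ exactly when $a\le j<b$. Let
$$c(e)=\min_{a\le j<b}|C_j|\ \ge K$$
be the size of the smallest prefix cut containing $e$. Below, all sums over $e$ range over the edges of $G[U]$.

**Lemma 3.2** $\displaystyle\sum_e\frac{x_e}{c(e)}\ge\theta$.

**Proof:** The gaps $\Delta_j=f_i(v_{j+1})-f_i(v_j)$ are nonnegative and sum to $1$. For an edge $e=(v_a,v_b)$ with $a<b$, the gaps of the cuts containing $e$ sum to $f_i(v_b)-f_i(v_a)\le x_e+y_{i,e}$. Sharing each gap $\Delta_j$ equally among the edges of $C_j$, we obtain
$$
1=\sum_{j}\Delta_j=\sum_e\ \sum_{j:\,e\in C_j}\frac{\Delta_j}{|C_j|}\le\sum_e\frac{x_e+y_{i,e}}{c(e)}\le\sum_e\frac{x_e}{c(e)}+\frac{k-1}{K}.\qquad\square
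$$

We now bound the same sum from above. Let $\phi=\min_j\Phi_U(S_j)>0$, let $M=\mu(U)$, and define
$$\psi(z)=z\left(1+\ln\frac Mz\right).$$
This function is increasing on $(0,M]$, since $\psi'(z)=\ln(M/z)$. For $1\le a\le h$, let
$$p_a=\mu(\{v_1,\ldots,v_a\}),\qquad q_a=\mu(\{v_a,\ldots,v_h\}).$$
As $v_1$ and $v_h$ are terminals, all these numbers lie in $[1,M]$.

Suppose that $e=(v_a,v_b)$, with $a<b$, belongs to $C_j$. Then $\mu(S_j)\ge p_a$ and $\mu(U\setminus S_j)\ge q_b$, so the definition of $\phi$ gives $|C_j|\ge\phi\cdot\min\{\psi(p_a),\psi(q_b)\}$. Therefore
$$
\frac1{c(e)}\le\frac1\phi\left(\frac1{\psi(p_a)}+\frac1{\psi(q_b)}\right).
$$
Multiply by $x_e$, sum over the edges, and group the terms by vertex. By Lemma 3.2 and (1),
$$
\theta\le\frac1\phi\sum_{a=1}^h x(v_a)\left(\frac1{\psi(p_a)}+\frac1{\psi(q_a)}\right)\le\frac{L}{\phi r}\left(\sum_{a=1}^h\frac{\mu(v_a)}{\psi(p_a)}+\sum_{a=1}^h\frac{\mu(v_a)}{\psi(q_a)}\right). \tag{2}
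$$

Consider the first of the two sums on the right. Its first term is $p_1/\psi(p_1)\le1$. For $a\ge2$ we have $\mu(v_a)=p_a-p_{a-1}$. Since $\psi$ is increasing, the $a$-th term is at most $\int_{p_{a-1}}^{p_a}dz/\psi(z)$. Hence
$$
\sum_{a=1}^h\frac{\mu(v_a)}{\psi(p_a)}\le1+\int_1^M\frac{dz}{z\left(1+\ln\frac Mz\right)}=1+\ln(1+\ln M)\le\Lambda.
$$
Reversing the order of the vertices gives the same bound for the second sum. Thus (2) yields $\theta\le\frac{2\Lambda L}{\phi r}$, which proves the theorem. $\square$

We can now complete the proof of Theorem 1.2. Each iteration separates a pair that previously lay in one part, so there are at most $r$ iterations. The condition in step 2 can be tested by maximum flow computations. In step 2(b), it suffices to find a prefix whose sparsity is within a factor $2$ of the minimum, so constant relative precision is enough for the logarithms. The algorithm therefore runs in polynomial time.

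At termination, $G\setminus E'$ is the disjoint union of the graphs $G[U]$ for $U\in\mathcal P$, and no pair is $K$-connected in any of them. Hence $E'$ is a $K$-route cut.

Finally, by Theorem 3.1, and allowing for the factor $2$, every split has sparsity at most $\beta=\frac{4\Lambda L}{\theta r}$. Lemmas 2.2 and 2.1 give
$$
|E'|\le\frac{48\,\Lambda\ln(4r)}{\theta}\cdot L=O\left(\frac{K}{K-k+1}\log r\log\log r\right)\cdot\mathsf{OPT}.
$$
This proves Theorem 1.2.

**Approximation algorithm** Take $K=k$. Then $\frac{K}{K-k+1}=k$, and we obtain a $k$-route cut of size $O(k\log r\log\log r)\cdot\mathsf{OPT}$.

**Bi-criteria approximation algorithm** For $\delta\in(0,1)$, take $K=\lfloor(1+\delta)k\rfloor$. Then $k\le K\le(1+\delta)k\le2k$ and $K-k+1>\delta k$, so $\frac{K}{K-k+1}\le\frac2\delta$. We obtain a $\left(1+\delta,O(\frac1\delta\log r\log\log r)\right)$-bi-criteria approximation.

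Since $\log r\log\log r=O(\log^{1.5}r)$, both parts of Theorem 1.1 follow.
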